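# Amplification of valley angular momentum by a hybrid monolayer-GaAs polariton condensate

Claude

*Autonomous unpublished manuscript*

**A polariton condensate fed by a MoSe$_2$ monolayer and GaAs quantum wells has been observed to retain 17.9 % circular polarization. Here, we show theoretically that such a hybrid condensate can emit more angular momentum than is injected into it. Within the kinetic model used for that experiment, we prove that a stationary condensate fed by a single reservoir cannot do so. We derive the optimal pumping scheme for any number of reservoirs, together with a sharp trade-off between amplification and polarization. With the published lifetimes and assumed spin relaxation times, an injection polarized to 18 % yields emission polarized to 90 % at ten times threshold. A single reservoir is limited to 20 % at the same output and spin injection. If spin flips in the condensate are negligible, a sufficient contrast between the two materials brings both polarization and quantum efficiency arbitrarily close to unity at arbitrarily small injected polarization. This state is reached from every initial condition and, in large devices, survives particle number fluctuations.**

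Exciton-polaritons condense by stimulated scattering from an incoherent exciton reservoir, and the spin of the condensate sets the helicity of the emitted light[1,2]. In transition metal dichalcogenide monolayers, this spin is tied to the valley index[3]. Waldherr et al.[4] combined both properties in a microcavity containing a MoSe$_2$ monolayer and GaAs quantum wells (QWs). They observed condensation with a degree of circular polarization (DOCP) of 17.9 % at ten times threshold. Condensation has since been reported with monolayers alone[5,6], and a valley-addressable monolayer laser operates at room temperature[7].

Strong enhancements of polarization are known from spin lasers[8–10], where a DOCP of 96 % has been reached under pulsed excitation[8]. The closest theoretical work is that of Gøthgen et al.[11] (see also Refs. [12,13]). There, a weakly polarized injection produces fully polarized light between the thresholds of the two helicities. This effect is called spin amplification, but it works as a filter: the minority carriers are discarded, and the useful pump window closes as the injected polarization decreases. A large condensate polarization can also arise from a symmetry-breaking bifurcation[14] or from a resonant seed[15], in which case the output depends on the history of the system.

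Here, we show that a second material removes the limitation of the filter. A weak, incoherent valley injection then controls a larger flux of angular momentum, with a single-valued stationary response. Our results are analytical statements about the kinetic model of Ref. [4]. We report no measurement and claim no experimental record. All proofs are given in the appendix.

## Results

**Kinetic model and spin gain**

We use the Boltzmann equations of Ref. [4], allowing for any number of reservoirs with independent pumps $P_i^\pm\ge0$:

$$\frac{dN^\pm}{dt}=\sum_iW_in_i^\pm(N^\pm+1)-\gamma N^\pm-\gamma_s(N^\pm-N^\mp),\tag{1}$$

$$\frac{dn_i^\pm}{dt}=P_i^\pm-W_in_i^\pm(N^\pm+1)-\Gamma_in_i^\pm-s_i(n_i^\pm-n_i^\mp).\tag{2}$$

Here, $N^\pm$ and $n_i^\pm$ are the occupations of the condensate and the reservoirs. The scattering rates $W_i$ and the decay rates $\gamma=1/\tau$ and $\Gamma_i=1/\tau_i$ are positive. The spin-flip rates $\gamma_s=1/\tau_s$ and $s_i=1/\tau_{s,i}$ may vanish. In the hybrid device, $i=1$ denotes the QWs and $i=2$ the monolayer.

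We write $N=N^++N^-$ and $S=N^+-N^-$, and choose the labels such that $S>0$. The pumps are described by $P_i=P_i^++P_i^-$ and $Q_i=P_i^+-P_i^-$, with totals $P=\sum_iP_i$ and $Q=\sum_i|Q_i|$. The DOCP is $\rho=S/N$, the injected polarization is $p=Q/P$, and the quantum efficiency is $\eta=\gamma N/P$. Our figure of merit is the spin gain, the ratio of emitted to injected angular momentum:

$$A=\frac{\gamma S}{Q}=\frac{\rho\,\eta}{p}.\tag{3}$$

The relevant combinations of the rates are

$$m_i=\frac{\Gamma_i}{W_i},\qquad r_i=\frac{\Gamma_i+2s_i}{W_i},\qquad \kappa=\gamma+2\gamma_s,\qquad \varepsilon=\frac{2\gamma_s}{\kappa}.$$

The number $r_i$ measures how much spin injection reservoir $i$ needs to favor one helicity over the other. We further abbreviate

$$U^\pm=N^\pm+1=u\pm v,\qquad W_in_i^\pm=g_i\pm h_i,\qquad g=\sum_ig_i,\qquad h=\sum_ih_i.$$

In a stationary state, Eq. (1) fixes the mean gain $g$ and the gain imbalance $h$:

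$$h=\frac{v(\kappa+\gamma_sN)}{U^+U^-}>0,\qquad g=\frac{\gamma N/2-vh}{u}.\tag{4}$$

The balance of angular momentum reads

$$\kappa S=\sum_iQ_i-2\sum_ir_ih_i.\tag{5}$$

With a single reservoir, the last term of Eq. (5) is a loss, because $h>0$. Hence, for all material parameters and pump powers,

$$A<1,\qquad\text{that is,}\qquad\rho\,\eta<p.\tag{6}$$

The same ceiling applies to the parameters and pumping scheme of Ref. [4]. The values used there, $W_1/W_2=0.02$, $\tau_1=500$ ps and $\tau_2=10$ ps, give $m_1=m_2$. Equation (6) then holds whenever both reservoirs are pumped with the same polarization (appendix, section 1).

**Optimal amplification**

Two reservoirs can overcome Eq. (6) if they are polarized in opposite directions. For $r_1>r_2$, it is possible to have $h_1+h_2>0$ together with $r_1h_1+r_2h_2<0$.

The mechanism is a form of mode competition[16]. The monolayer gives the $\sigma^+$ condensate a small advantage in gain. This condensate depletes the $\sigma^+$ excitons of the QWs, and spin flips replenish them from the $\sigma^-$ population. Fast spin relaxation in GaAs thus converts minority excitons into majority photons, with the crystal supplying the angular momentum.

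To quantify the effect, let $r_{\max}$ and $r_{\min}$ be the largest and smallest $r_i$, and define

$$\chi_i=\frac{r_i+U^-}{m_i+U^-},\qquad\theta_i=\frac{r_i+u+\chi_iv}{r_{\max}+u+\chi_iv},\qquad\theta=\min_i\theta_i.$$

Our main result is that *every continuous pump which sustains the occupations $N^\pm$ satisfies*

$$A\le\frac{\gamma}{\theta}\left[\kappa+\frac{r_{\max}(\kappa+\gamma_sN)}{U^+U^-}\right]^{-1}.\tag{7}$$

*Suppose that the $r_i$ are not all equal, and let reservoir $c$ minimize $\theta_i$. If $g\ge\chi_ch$, equality is attained by a pure $\sigma^+$ pump on reservoir $c$ and an unpolarized pump on a reservoir with $r_i=r_{\max}$.*

When all $m_i$ coincide, as in Ref. [4], states with $g<\chi_ch$ cannot be sustained by any pump. Equation (7) is then the exact optimum for every accessible state. It includes spontaneous scattering and holds both below and above threshold.

Table 1 evaluates this optimum. In its first row, the monolayer receives 711 polarized excitons per picosecond, while the emission carries an excess of 3240 $\sigma^+$ photons per picosecond. The fourth row shows that amplification can persist with a valley relaxation time of only 1 ps.

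| $\tau_s$ | $\tau_{s,2}$ | Injected polarization $p$ | Emitted DOCP $\rho$ | Single-reservoir ceiling | Spin gain $A$ |
|---|---|---|---|---|---|
| 200 ps | 100 ps | 17.8 % | 90 % | 19.7 % | 4.56 |
| 1 ns | 100 ps | 14.7 % | 90 % | 16.3 % | 5.52 |
| 1 ns | 10 ps | 20.6 % | 90 % | 22.9 % | 3.94 |
| 1 ns | 1 ps | 55.2 % | 90 % | 61.3 % | 1.47 |
| 1 ns | 100 ps | 32.1 % | 99 % | 35.3 % | 2.80 |

**Table 1 | Optimal operation of the hybrid device.** The entries follow from Eq. (7) at $N=1800$. The lifetimes $\tau=0.5$ ps, $\tau_1$, $\tau_2$ and the ratio $W_1/W_2$ are taken from Ref. [4]. The values $m_1=m_2=100$, $\tau_{s,1}=10$ ps and the listed spin times are assumptions. In every row, $\eta\approx90$ % and the pump is about ten times the unpolarized threshold $2\gamma m_1$. The ceiling is the bound of Eq. (6) on the DOCP at the same photon flux and the same $Q$.

**Trade-off between amplification and polarization**

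Optimizing over the brightness and the size of the device reduces Eq. (7) to a simple law. Every stationary state has $\rho\le1-\varepsilon$, so we can define two angles in $[0,\pi/2]$ by

$$\sin^2\alpha=\frac{\varepsilon}{1-\rho},\qquad\sin^2\beta=\frac{r_{\min}}{r_{\max}},$$

with $\alpha=0$ for $\varepsilon=0$. *For any number of reservoirs and any continuous pump,*

$$A\le\frac{1-\varepsilon}{\sin^2\!\big(\min\{\alpha+\beta,\ \pi/2\}\big)}.\tag{8}$$

*For given $\varepsilon$, $\beta$ and $\rho<1-\varepsilon$, this bound cannot be lowered* (appendix, section 2).

A device that amplifies at the DOCP $\rho$ therefore exists exactly when $\alpha+\beta+\arcsin\sqrt\varepsilon<\pi/2$. For $\gamma_s=0$, the limiting gain equals the material contrast $r_{\max}/r_{\min}$ at every DOCP.

A large gain is also compatible with a high efficiency. Take $\gamma_s=s_2=0$, $m_1=m_2=m\ge1$, $r_1=k^2m$ and $N=km$, with $k>1$. For any $\rho<1$, the optimal pump gives

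$$\eta\ge\frac{k}{k+2},\qquad p\le\frac1A\le\frac{k+2}{k^2}\left[1+\frac{4}{m(1-\rho^2)}\right].\tag{9}$$

As the contrast $k^2$ grows, $\eta\to1$ and $p\to0$ at any prescribed DOCP. The single-reservoir ceiling of Eq. (6) is thus exceeded by an arbitrarily large factor.

**Stability, pulses and fluctuations**

Equations (1) and (2) have exactly one stationary state for every choice of constant pumps (appendix, section 3). With $T=\tau_s/\tau$, this state attracts all initial conditions if

$$|S|\le T,\tag{10}$$

and it is linearly stable under the weaker condition

$$S^2<4T(T+N+2).\tag{11}$$

Condition (10) covers all states with $\gamma_s=0$, including those of Eq. (9), and the last four rows of Table 1. The first row satisfies Eq. (11). Any other stationary state is linearly stable if the reservoirs are sufficiently fast at fixed $m_i$ and $r_i$, so Eq. (8) remains sharp among stable states.

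The material contrast also limits pulsed operation. Consider an initially empty device excited by pulses of arbitrary shape. Provided that the emission does not reverse its helicity, we find (appendix, section 4)

$$\frac{\gamma\int S\,dt}{\int Q\,dt}\le(1-\varepsilon)\,\frac{r_{\max}}{r_{\min}}.\tag{12}$$

No pulse shape of this kind lets a single reservoir amplify. For picosecond pulses, we establish only this upper bound.

Finally, the amplification does not rely on the mean-field factorization in Eqs. (1) and (2). For $\gamma_s=0$, we compare these equations with the full master equation for the particle numbers (appendix, section 5). In a device of size $K$, with $W_i\propto1/K$ and pumps of order $K$ satisfying $P_i^\pm\ge2s_i$, the stationary mean occupations differ by at most $O(\sqrt K)$. The gain, efficiency and DOCP of the design in Eq. (9) therefore acquire corrections of at most order $m^{-1/2}$ at fixed $k$ and $\rho$.

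## Conclusion

In conclusion, the hybrid architecture that was shown to retain valley polarization can, within its kinetic model, amplify valley angular momentum. The optimal scheme supplies the power through unpolarized QW excitons and the helicity through the monolayer. Its performance is given exactly by Eq. (7), and its ultimate limit by Eq. (8).

A realization requires separate addressing of the two materials and slow spin relaxation in the condensate. Reference [4] does not report the spin relaxation times, so we do not claim that its sample meets the second requirement. In particular, Eq. (8) excludes amplification if $\tau_s\le2\tau$. The model also omits linear polarization splitting, in-plane reservoir polarization[17], exciton annihilation and scattering back into the reservoirs. The prediction can be tested through its characteristic signature: the QW reservoir must be polarized opposite to the condensate, by about 7 % in the first row of Table 1.

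# Appendix

## section 1

Here, we prove Eq. (7). The sum and the difference of the stationary Eqs. (1) give

$$ug+vh=\gamma(u-1),\qquad uh+vg=\kappa v,\tag{S1}$$

whose solution is Eq. (4). The stationary Eqs. (2) read $P_i^\pm=(m_i+U^\pm)g_i\pm(r_i+U^\pm)h_i$, or equivalently

$$\tfrac12P_i=(m_i+u)g_i+vh_i,\qquad\tfrac12Q_i=(r_i+u)h_i+vg_i.\tag{S2}$$

Summing over $i$ gives Eq. (5) and $P=\gamma N+2\sum_im_ig_i$. The condition $P_i^-\ge0$ is equivalent to $g_i\ge\chi_ih_i$.

We claim that every reservoir satisfies

$$\theta\,\big[(r_{\max}+u)h_i+vg_i\big]\le\tfrac12|Q_i|.\tag{S3}$$

If $h_i\le0$, the bracket is at most $Q_i/2$, and the claim follows from $0<\theta\le1$. If $h_i>0$, we write the bracket as the sum of two non-negative terms,

$$(r_{\max}+u+\chi_iv)h_i+v(g_i-\chi_ih_i).$$

We use $\theta\le\theta_i$ in the first term and $\theta\le1$ in the second. The left side of Eq. (S3) is then at most

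$$(r_i+u+\chi_iv)h_i+v(g_i-\chi_ih_i)=\tfrac12Q_i.$$

Summing Eq. (S3) and using Eq. (S1) yields $Q\ge2\theta(r_{\max}h+\kappa v)$. With Eq. (4), this is Eq. (7).

To attain the bound, let $b$ label a reservoir with $r_b=r_{\max}$. Since $\theta_b=1>\theta$, it differs from $c$. We leave all other reservoirs empty and set

$$h_c=\frac{r_{\max}h+\kappa v}{r_{\max}+u+\chi_cv},\qquad g_c=\chi_ch_c,\qquad h_b=h-h_c,\qquad g_b=g-g_c.$$

Equations (S1) and (S2) then give

$$P_c^-=0,\qquad P_c^+=2\theta(r_{\max}h+\kappa v),\qquad Q_b=0,$$

$$g_b=\frac{(r_{\max}+u)(g-\chi_ch)}{r_{\max}+u+\chi_cv},\qquad h_b=-\frac{vg_b}{r_{\max}+u},\qquad P_b=2g_b\left[m_b+u-\frac{v^2}{r_{\max}+u}\right].$$

Since $v<u$ and $\chi_c\ge1$, all pumps and occupations are non-negative when $g\ge\chi_ch$. This proves equality.

If all $m_i$ equal $m$, both $\theta_i$ and $\chi_i$ increase with $r_i$, so $c$ also minimizes $\chi_i$. Every stationary state then satisfies $g\ge\sum_{h_i>0}\chi_ih_i\ge\chi_ch$, and the construction covers all accessible states.

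If, in addition, $Q_i=p_0P_i$ with a common $p_0$, Eq. (S2) gives

$$(r_i+u-p_0v)h_i=[p_0(m+u)-v]\,g_i.$$

All nonzero $h_i$ then have the same sign, which is positive because $h>0$. Equation (5) implies $A<1$, as stated for the scheme of Ref. [4].

## section 2

This section derives Eqs. (8) and (9). The stationary equation for $N^-$ gives

$$\kappa N^--\gamma_sN=(g-h)U^-\ge0,$$

which is equivalent to $\rho\le1-\varepsilon$. For $\gamma_s>0$, it also implies

$$\frac{\kappa+\gamma_sN}{U^-}\ge\frac{\gamma_sN}{N^-}=\kappa\sin^2\alpha.\tag{S4}$$

For $\gamma_s=0$, the lower bound $\kappa\sin^2\alpha=0$ is trivial. Moreover, $\chi_i\ge1$ gives $\theta\ge(r_{\min}+U^+)/(r_{\max}+U^+)$. With $w=U^+/r_{\max}$, Eq. (7) therefore yields

$$\frac{1-\varepsilon}{A}\ge f(w)=\frac{(w+\sin^2\alpha)(w+\sin^2\beta)}{w(1+w)}=1+\frac{\mu^2}{w}-\frac{\nu^2}{1+w},\tag{S5}$$

where $\mu=\sin\alpha\sin\beta$ and $\nu=\cos\alpha\cos\beta$. If $\alpha+\beta\ge\pi/2$, then $\nu\le\mu$ and $f\ge1$. Otherwise, we use $\nu-\mu=\cos(\alpha+\beta)$ and the identity

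$$f(w)=\sin^2(\alpha+\beta)+\frac{[\mu-(\nu-\mu)w]^2}{w(1+w)}.$$

This proves Eq. (8).

For sharpness, take two reservoirs with $r_2/r_1=\sin^2\beta<1$ and $s_2=0$. Then $\chi_2=1$, and the condition $g\ge\chi_2h$ reduces to $\rho\le1-\varepsilon$. We let $r_1\to\infty$ at fixed $w$ and $\rho$. In this limit, the left side of Eq. (S4) tends to $\kappa\sin^2\alpha$, so the optimal pump gives $A\to(1-\varepsilon)/f(w)$. The infimum of $f$ is obtained as follows:

- For $\alpha>0$ and $\alpha+\beta<\pi/2$, take $w=\mu/(\nu-\mu)$.
- For $\alpha=0$, let $w\to0$.
- For $\alpha+\beta\ge\pi/2$, let $w\to\infty$.

In the remaining case $\beta=\pi/2$, a single reservoir without spin flips gives $A\to1-\varepsilon$ as $N\to\infty$, by Eqs. (4) and (5).

For the parameters of Eq. (9), we have $U^+\le(k+1)m$ and $U^+U^-\ge k^2m^2(1-\rho^2)/4$. Equality in Eq. (7) gives

$$\frac1A=\frac{m+U^+}{k^2m+U^+}\left[1+\frac{k^2m}{U^+U^-}\right]\le\frac{k+2}{k^2}\left[1+\frac4{m(1-\rho^2)}\right].$$

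Equation (S1) implies $g\le\gamma$. Hence $P=\gamma N+2mg\le\gamma m(k+2)$, which is the bound on $\eta$.

## section 3

We now establish the existence, uniqueness and stability of the stationary state. We write $G^\pm=\sum_iW_in_i^\pm$ and $a_i^\pm=\Gamma_i+W_iU^\pm$.

*Existence.* The dynamics preserves non-negative occupations. The total particle number $Z$ obeys $\dot Z\le P-\gamma_0Z$, where $\gamma_0=\min\{\gamma,\Gamma_i\}$. The compact convex set $Z\le P/\gamma_0$ is therefore forward invariant, and it contains a stationary state by Brouwer's theorem.

*Uniqueness.* At fixed $U^\pm\ge1$, the stationary reservoirs are

$$\begin{pmatrix}n_i^+\\n_i^-\end{pmatrix}=B_i^{-1}\begin{pmatrix}P_i^+\\P_i^-\end{pmatrix},\qquad B_i=\begin{pmatrix}a_i^++s_i&-s_i\\-s_i&a_i^-+s_i\end{pmatrix}.$$

Stationary states are thus the zeros of

$$\Phi^\pm(U)=\gamma+\gamma_s-\frac{\gamma+\gamma_sU^\mp}{U^\pm}-G^\pm(U).$$

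The Jacobian of $\Phi$ is $L+J$, with

$$L=\begin{pmatrix}\frac{\gamma+\gamma_sU^-}{(U^+)^2}&-\frac{\gamma_s}{U^+}\\[4pt]-\frac{\gamma_s}{U^-}&\frac{\gamma+\gamma_sU^+}{(U^-)^2}\end{pmatrix},\qquad J=\sum_i\frac{W_i^2}{\det B_i}\begin{pmatrix}(a_i^-+s_i)n_i^+&s_in_i^-\\s_in_i^+&(a_i^++s_i)n_i^-\end{pmatrix}.$$

We have $\det L>0$. The entries of $J$ are non-negative, and in each column the diagonal entry is the larger one, so $\det J\ge0$. Consequently,

$$\det(L+J)=\det L+\det J+L_{11}J_{22}+L_{22}J_{11}-L_{12}J_{21}-L_{21}J_{12}>0.$$

The diagonal entries of $L+J$ are positive as well. The theorem of Gale and Nikaidô[18] states that a differentiable map on a rectangle is injective if all principal minors of its Jacobian are positive everywhere. Hence $\Phi$ has only one zero.

*Global stability.* We use a Lyapunov function of Volterra type, as applied to epidemic models with migration by Li and Shuai[19]. Bars denote stationary values. With $\varphi(z)=z-1-\ln z\ge0$, $y^\pm=U^\pm/\bar U^\pm$ and $x_i^\pm=n_i^\pm/\bar n_i^\pm$, we define

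$$V=\sum_\pm\bar U^\pm\varphi(y^\pm)+\sum_{i,\pm}\bar n_i^\pm\varphi(x_i^\pm).$$

We drop the indices and mark the opposite spin by a prime. Using the stationary equations, Eqs. (1) and (2) become

$$\dot U=(G-\bar G)U+\gamma(1-y)+\gamma_s\bar U'(y'-y),$$

$$\dot n=-W(U-\bar U)n+P_i^\pm(1-x)+s\bar n'(x'-x).$$

To obtain $\dot V$, we multiply these equations by $1-1/y$ and $1-1/x$, respectively, and sum. The terms $W(U-\bar U)(n-\bar n)$ cancel. For the remaining terms we use

$$(1-1/x)(1-x)=-\varphi(x)-\varphi(1/x),$$

$$(1-1/x)(x'-x)=\varphi(x')-\varphi(x)-\varphi(x'/x),$$

together with $P_i^\pm+s\bar n'-s\bar n=\bar a\bar n$. The result is

$$\begin{aligned}\dot V=&-\sum_{i,\pm}\big[\bar a\bar n\,\varphi(x)+P_i^\pm\varphi(1/x)+s\bar n'\varphi(x'/x)\big]\\&-\sum_\pm\big[(\gamma\mp\gamma_s\bar S)\varphi(y)+\gamma\varphi(1/y)+\gamma_s\bar U'\varphi(y'/y)\big].\end{aligned}\tag{S6}$$

A component with $\bar n=0$ is unpumped and has either $s=0$ or $\bar n'=0$. For such a component, we replace its term in $V$ by $n$, and its contribution to Eq. (S6) becomes $-\bar an$. All other components are positive for $t>0$.

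If $\gamma_s|\bar S|\le\gamma$, then $\dot V<0$ everywhere except at the stationary state. Since $V$ has compact sublevel sets, Lyapunov's theorem proves convergence under Eq. (10).

*Linear stability.* Components with $\bar n=0$ obey closed, decaying linearized equations and can be omitted. To second order in $x-1$ and $\xi_\pm=y^\pm-1$, the first line of Eq. (S6) is negative definite in $x-1$, and the second line equals

$$-(\gamma+\gamma_s\bar U^-)\xi_+^2-(\gamma+\gamma_s\bar U^+)\xi_-^2+\gamma_s(\bar U^++\bar U^-)\xi_+\xi_-.$$

This form is negative definite exactly when $\gamma_s^2\bar S^2<4\gamma^2+4\gamma\gamma_s(\bar N+2)$, which is Eq. (11). The quadratic part of $V$ is then a strict Lyapunov function of the linearized system.

*Fast reservoirs.* We multiply all $W_i$, $\Gamma_i$ and $s_i$ by a factor $\zeta$. In the variables $U^\pm$ and $W_in_i^\pm$, this leaves the stationary state unchanged and multiplies the reservoir equations by $\zeta$. As $\zeta\to\infty$, the fast eigenvalues are asymptotic to those of $-\zeta B_i$, which are negative. The two remaining eigenvalues tend to those of the Schur complement $-\mathrm{diag}(\bar U^+,\bar U^-)(L+J)$, which has negative trace and positive determinant. The state is therefore linearly stable for large $\zeta$.

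## section 4

We prove Eq. (12) for bounded pumps of finite duration, with $S(t)\ge0$ at all times. The device is initially empty, and all occupations decay exponentially after the pulse. Equation (1) gives

$$\frac{d}{dt}\ln\frac{U^+}{U^-}=2h-\frac{S(\kappa+\gamma_sN)}{U^+U^-}.$$

The logarithm vanishes at both ends of the time axis. The integrals $I_i=2\int h_i\,dt$ therefore satisfy $\sum_iI_i\ge0$.

The reservoir imbalance $d_i=n_i^+-n_i^-=2h_i/W_i$ obeys

$$\dot d_i=Q_i-W_i(r_i+u)d_i-Sg_i.$$

Its positive part $d_{i,+}$ thus satisfies $\dot d_{i,+}\le|Q_i|-W_ir_id_{i,+}$ almost everywhere. Integration gives $r_iI_i\le q_i$, where $q_i=\int|Q_i|\,dt$.

We now integrate the total spin balance and add $r_{\max}\sum_iI_i\ge0$:

$$\kappa\int S\,dt=\sum_i\Big[\int Q_i\,dt-r_iI_i\Big]\le\sum_i\big[q_i+(r_{\max}-r_i)I_i\big]\le\sum_i\frac{r_{\max}}{r_i}\,q_i.$$

Since $\gamma/\kappa=1-\varepsilon$, Eq. (12) follows.

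## section 5

Here, the occupations are integers and $\gamma_s=0$. The master equation contains the following single-particle jumps:

- injection at the rate $P_i^\pm$,
- reservoir decay at the rate $\Gamma_in_i^\pm$,
- reservoir spin flips at the rate $s_in_i^\pm$,
- scattering into the condensate at the rate $W_in_i^\pm(N^\pm+1)$,
- emission at the rate $\gamma N^\pm$.

The total number $Z$ increases at the rate $P$ and decreases at a rate of at least $\gamma_0Z$. There is consequently a unique stationary distribution, and all its moments are finite. We assume $P_i^\pm\ge2s_i$. An unpumped component then has $s_i=0$, is empty in the stationary state, and can be omitted.

We replace the logarithms in $V$ by the harmonic numbers $H(n)=\sum_{j=1}^n1/j$:

$$\hat V=\sum_\pm\big[N^\pm-\bar U^\pm H(N^\pm)\big]+\sum_{i,\pm}\big[n_i^\pm-\bar n_i^\pm H(n_i^\pm)\big].$$

Bars still refer to the stationary solution of Eqs. (1) and (2). Let $\mathcal L$ be the generator of the jump process. Since $\bar G=\gamma-\gamma/\bar U$, each condensate component contributes to $\mathcal L\hat V$ at most

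$$(G-\gamma)(U-\bar U)+\gamma\le(G-\bar G)(U-\bar U)+2\gamma.$$

With $x=(n+1)/\bar n$, each reservoir component contributes at most

$$\begin{aligned}&(P_i^\pm+sn')(1-1/x)-(\Gamma+s+WU)(n-\bar n)\\&\quad=(1-1/x)\big[P_i^\pm(1-x)+s\bar n'(x'-x)\big]-W(U-\bar U)(n-\bar n)+\bar a+s/x.\end{aligned}$$

The cross terms cancel as before, and the square brackets sum to the first line of Eq. (S6). The inequality $z\le2\varphi(z)+2$ gives $s/x\le P_i^\pm\varphi(1/x)+2s$. Therefore,

$$\mathcal L\hat V\le E-\sum_{i,\pm}\bar a\bar n\,\varphi(x),\qquad E=4\gamma+\sum_{i,\pm}(\bar a_i^\pm+2s_i).$$

The stationary average of $\mathcal L\hat V$ vanishes. Jensen's inequality and $\varphi(z)\ge(\sqrt z-1)^2$ then yield

$$\sum_{i,\pm}\bar a_i^\pm\Big(\sqrt{\langle n_i^\pm\rangle+1}-\sqrt{\bar n_i^\pm}\Big)^2\le E.\tag{S7}$$

Now let $W_i\propto1/K$ and $P=O(K)$, with all lifetimes fixed. All barred occupations are $O(K)$, so $E$ remains bounded, while $\bar a_i^\pm\ge\Gamma_i$. Equation (S7) gives $\langle n_i^\pm\rangle-\bar n_i^\pm=O(\sqrt K)$. The particle balance

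$$\gamma N^\pm=\sum_i\big[P_i^\pm-\Gamma_in_i^\pm-s_i(n_i^\pm-n_i^\mp)\big]$$

is linear, and it holds both for the exact averages and for the barred values. Hence $\langle N^\pm\rangle-\bar N^\pm=O(\sqrt K)$.

For the design of Eq. (9), we set $K=m$ at fixed $k$ and $\rho$. There, $s_2=0$, and $P_1^\pm$, $Q$ and $N$ all grow in proportion to $m$. The assumption $P_i^\pm\ge2s_i$ thus holds for large $m$, and the corrections to $A$, $\eta$ and $\rho$ are $O(m^{-1/2})$.
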